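\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{inftheorem}[theorem]{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Monotone Tournament Rules against Large Coalitions and Selfish Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tournament rule picks a possibly random winner from the results of a round robin on $n$ teams. It is Condorcet-consistent if an undefeated team always wins, monotone if no team profits from throwing a match, and $k$-SNM-$\alpha$ if no $k$ teams can raise their joint winning probability by more than $\alpha$ by fixing the matches among themselves. For monotone Condorcet-consistent rules, every previously known guarantee $\alpha$ tends to $1$ as $k$ grows.

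Our main result is a monotone, Condorcet-consistent rule that is $k$-SNM-$8/9$ for all $k$ and $n$ simultaneously. The rule adds a random symmetric matrix to the skew-symmetric matrix of the tournament, and selects teams according to the gradient of the value of the resulting zero-sum game.

We also settle two questions about pairs. First, we prove the conjecture of Pennock, Schvartzman and Xue that some monotone, Condorcet-consistent rule is $2$-NM$_1$: when a match is thrown, the beneficiary gains at most twice what the thrower gives up. The factor two is optimal. They verified the conjecture for $n\le 6$, and we give an explicit rule for all $n\ge7$. Second, we give a monotone rule that no pair can manipulate at all and that selects an undefeated team with probability at least $1/3$, improving the $2/n$ of Altman and Kleinberg.
\end{abstract}

\section{Introduction}

Suppose that $n$ teams have each played one another once, and that an organizer must now award a single prize, possibly at random. Two requirements on the organizer's rule are hard to give up. It should be \emph{Condorcet-consistent}, so that a team which won every match receives the prize. It should also be \emph{monotone}, so that no team is better off losing a match.

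No such rule is immune to collusion. Even two teams can sometimes fix their match and raise the probability that one of them wins~\cite{APT09,AK10}. Following~\cite{SSW17}, a rule is called $k$-SNM-$\alpha$ if no coalition of at most $k$ teams can gain more than $\alpha$ by fixing its internal matches. For $k=2$ the best possible $\alpha$ is $1/3$. Dinev and Weinberg~\cite{DW22} obtained the first nontrivial bound for a monotone rule beyond pairs, by showing that Randomized Death Match is $3$-SNM-$31/60$.

For large coalitions, known results force a choice. There is a Condorcet-consistent rule that is $k$-SNM-$2/3$ for all $k$~\cite{SWZZ20}, but under it a single team can profit by losing on purpose. There are monotone Condorcet-consistent rules for each $k$~\cite{MSS24}, but their guarantee is $1-\Theta(1/k^2)$. This leaves a basic question: does monotonicity allow any bound below $1$ that is independent of the size of the coalition? We show that it does.

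A second question concerns colluders who are not perfectly altruistic. Pennock, Schvartzman and Xue~\cite{PSX24} call a rule $2$-NM$_\lambda$ if a pair's joint gain never exceeds $\lambda$ times the sacrifice of the team that throws the match. Such a rule removes the incentive to collude entirely, provided each team values its own chances at least $1+\lambda$ times as much as its partner's. They showed that Condorcet-consistency forces $\lambda\ge1$, and conjectured that a monotone rule attains $\lambda=1$. Later work reached $\lambda=11$~\cite{PSW25} and then $\lambda=2$~\cite{DLW26}. We prove the conjecture.

\subsection{Our Results}

Our main result is a single monotone rule that limits coalitions of every size.

\begin{inftheorem}[See Theorem~\ref{thm:main}]
There is a monotone, Condorcet-consistent tournament rule that is $k$-SNM-$8/9$ for all $k$.
\end{inftheorem}

No bound below $1$ was previously known to hold for all $k$ under monotonicity, even if the rule is allowed to depend on $k$. The theorem also improves the bound of~\cite{MSS24} for each fixed $k\ge4$. We do not claim that $8/9$ is optimal. Our second result is tight.

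\begin{inftheorem}[See Theorem~\ref{thm:pairs} and Corollary~\ref{cor:pairs}]
A monotone, Condorcet-consistent, $2$-NM$_\lambda$ tournament rule exists if and only if $\lambda\ge1$.
\end{inftheorem}

Our construction covers all $n\ge7$ and is verified by hand. For $n\le6$ we rely on the published computation of~\cite{PSX24}.

Finally, one can forbid pairs any gain and relax Condorcet-consistency instead. Altman and Kleinberg~\cite{AK10} gave such a rule that selects an undefeated team with probability $2/n$, and conjectured that much more is possible (see the account in~\cite{SSW17}). A short application of our tools confirms this.

\begin{inftheorem}[See Theorem~\ref{thm:AK}]
There is a monotone, $2$-SNM-$0$ tournament rule that selects an undefeated team with probability at least $1/3$.
\end{inftheorem}

\subsection{Technical Highlight}

A team and all the teams that beat it can always collude to produce an undefeated team. To limit large coalitions, a rule must therefore give constant probability to every such set. The natural way to do this, used in~\cite{SWZZ20}, is to play an optimal strategy of the zero-sum game whose payoff matrix $A$ records the results of the matches. But an extra win for team $i$ shifts the whole equilibrium, and the weight of $i$ can fall.

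We work with the value of a game instead of its optimal strategies, because the value is monotone in the payoffs. Draw $t_i\in[-1,1]$ uniformly for each team, and let $V(t)$ be the value of the game with payoffs $A_{ab}+t_a+t_b$, in which each player may also pass. Team $i$ gets weight $\frac12\E[\partial V/\partial t_i]$. These derivatives behave enough like an equilibrium to give the required constant to every set above. Integrating over $t_i$, on the other hand, turns the weight of $i$ into an expected value of the game at $t_i=1$. There the minimizing player has no use for team $i$, so the wins of $i$ can only raise the value.

A second difficulty is common to all three results. Our weights may sum to less than $1$, and spreading the remainder uniformly can destroy monotonicity. We instead set aside a random team, compute the weights without it, and give it whatever is left.

\subsection{Related Work}

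The model goes back to~\cite{APT09,AK10}. The optimal bound $1/3$ for pairs is attained by a random single-elimination bracket~\cite{SSW17}, by Randomized King of the Hill~\cite{SWZZ20}, and by Randomized Death Match~\cite{DW21}. For $k=3$, the bound $31/60$ of~\cite{DW22} was improved to $1/2$ by Mik\v{s}an\'ik, Schvartzman and Soukup~\cite{MSS24}. For general $k$ and any $d\ge k$, they also show that a random $d$-ary bracket is monotone, Condorcet-consistent and $k$-SNM-$\alpha$ with $\alpha=1-2d(d-1)\cdots(d-k+1)/d^{k+1}$. On the negative side, Condorcet-consistency forces $\alpha\ge\frac{k-1}{2k-1}$~\cite{SSW17}, and it rules out $\alpha=1/2$ for large $k$~\cite{SWZZ20}.

The work closest to our main result is the non-monotone rule of Schvartzman, Weinberg, Zlatin and Zuo~\cite{SWZZ20}. It selects a Condorcet winner if there is one, and otherwise dilutes the optimal strategy of the tournament game~\cite{FR92,LLL93} with a uniform lottery. Section~\ref{sec:finish} follows their argument. What is new is a monotone substitute for the optimal strategy. Writing an allocation as the derivative of a value and then integrating is familiar from auction theory~\cite{Mye81}. Giving a surplus to a randomly excluded participant is a known way to balance the budget of a mechanism~\cite{Fal04}.

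The work closest to our second result is the $2$-NM$_2$ rule of Ding, Li and Wang~\cite{DLW26}, which builds on~\cite{PSW25}. From these papers we take the idea of rewarding teams for beating strong teams. From~\cite{MSS24,DLW26} we take the classification of tournaments by their one-loss teams, and from~\cite{DLW26} the use of special rewards for the teams that beat them. The rule of~\cite{DLW26} uses geometrically decaying scores and spreads the remainder uniformly. Our treatment of the remainder lets us ignore all teams with three or more losses when issuing rewards.

\subsection{Roadmap}

Section~\ref{sec:prelim} gives definitions. Section~\ref{sec:basic} explains how to complete a partial rule, and proves the third result as an example. Section~\ref{sec:main} proves the main result. Section~\ref{sec:pairs}, which is independent of Section~\ref{sec:main}, treats selfish pairs. Section~\ref{sec:conclusion} lists open problems.

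\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Tournament]
A tournament $T$ on a finite nonempty set of teams specifies, for each two distinct teams, which one beats the other. We write $D_T(v)$ for the set of teams that beat $v$, and call them the \emph{conquerors} of $v$. A team with no conquerors is a \emph{Condorcet winner}. We write $T-z$ for the tournament with team $z$ deleted.
\end{definition}

\begin{definition}[Rules and Partial Rules]
A \emph{partial rule} $f$ assigns a number $f_v(T)\ge0$ to each team $v$ of each tournament $T$, so that $|f(T)|:=\sum_v f_v(T)\le1$. It is a \emph{tournament rule} if $|f(T)|=1$ for all $T$. We write $f_S(T)=\sum_{v\in S}f_v(T)$. A rule $r$ is \emph{Condorcet-consistent} if $r_v(T)=1$ whenever $v$ is a Condorcet winner of $T$.
\end{definition}

\begin{definition}[$k$-SNM-$\alpha$]
Two tournaments on the same teams are \emph{$S$-adjacent} if they differ only in matches between two members of $S$. A rule $r$ is $k$-SNM-$\alpha$ if $r_S(T')-r_S(T)\le\alpha$ whenever $|S|\le k$ and $T,T'$ are $S$-adjacent.
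\end{definition}

The remaining properties concern a single match.

\begin{definition}[Flips, Monotonicity and $2$-NM$_\lambda$]
A \emph{$(p,q)$-flip} $T\to T'$ starts from a tournament in which $q$ beats $p$, and reverses that match. Its \emph{gain} and \emph{loss} under $f$ are
\[
g=f_p(T')-f_p(T),\qquad \ell=f_q(T)-f_q(T').
\]
We say that $f$ is \emph{monotone} if $g\ge0$ for every flip. A rule is \emph{$2$-NM$_\lambda$} if $g-\ell\le\lambda\max\{-g,\ell\}$ for every flip.
\end{definition}

\begin{definition}[Balanced]
A pair $(g,\ell)$ is \emph{balanced} if $g\le2\ell$ and $\ell\le2g$. We call $f$ balanced if the gain and loss of every flip form a balanced pair.
\end{definition}

Balanced pairs are closed under addition and nonnegative scaling. The reverse of a flip with gain and loss $(g,\ell)$ has gain and loss $(\ell,g)$, so each flip needs checking in only one direction. A balanced pair has $g,\ell\ge0$ and $g-\ell\le\ell$, which gives the following.

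\begin{observation}\label{obs:balanced}
A balanced tournament rule is monotone and $2$-NM$_1$.
\end{observation}

\section{Basic Properties of Partial Rules and an Example}\label{sec:basic}

All three of our rules come from partial rules by the following construction.

\begin{definition}[Completion]
Let $f$ be a partial rule and $T$ a tournament on $n\ge2$ teams. For a team $z$, called the \emph{reserve}, define a distribution $f^z(T)$ by
\[
f^z_v(T)=f_v(T-z)\quad(v\ne z),\qquad f^z_z(T)=1-|f(T-z)|.
\]
The \emph{completion} of $f$ is the rule $\bar f(T)=\frac1n\sum_z f^z(T)$; when $n=1$ it selects the only team. The rule $f^*$ selects the Condorcet winner of $T$ if there is one, and otherwise equals $\bar f(T)$.
\end{definition}

\begin{lemma}\label{lem:completion}
Let $T\to T'$ be a $(p,q)$-flip on $n$ teams. For $z\notin\{p,q\}$, let $(g_z,\ell_z)$ be the gain and loss of $T-z\to T'-z$ under $f$. Then the gain and loss of $T\to T'$ under $\bar f$ are $\frac1n\sum_{z\notin\{p,q\}}(g_z,\ell_z)$. Moreover, if $f$ is monotone, then so are $\bar f$ and $f^*$.
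\end{lemma}

\begin{proof}
If $z\in\{p,q\}$, then $T-z=T'-z$, so $f^z(T)=f^z(T')$. Otherwise $f^z$ gives $p$ and $q$ their values under $f$ in the tournament without $z$. This proves the formula, and shows that $\bar f$ inherits monotonicity.

Now consider $f^*$. If $T$ has a Condorcet winner, it is not $p$, so $f^*_p(T)=0$. If only $T'$ has one, it must be $p$, so $f^*_p(T')=1$. If neither has one, $f^*$ agrees with $\bar f$ on both. In each case the gain is nonnegative.
\end{proof}

Our results on pairs depend on the teams with few losses. Call a team $x$ \emph{marked} in $H$ if it is the only conqueror of some team, that is, if $D_H(y)=\{x\}$ for some $y$. A tournament with no Condorcet winner has \emph{type $s$} if it has exactly $s$ one-loss teams.

\begin{lemma}\label{lem:types}
A tournament $H$ with no Condorcet winner has one of the following forms.
\begin{itemize}
\item \emph{Type 0.} No team is marked, and there are at most five two-loss teams.
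\item \emph{Type 1.} Only the conqueror of the one-loss team is marked, and there are at most three two-loss teams.
\item \emph{Type 2.} There are distinct teams $a,b,c$ with $D_H(a)=\{b\}$ and $D_H(b)=\{c\}$. Team $c$ loses to $a$ and to at least one other team. The marked teams are $b$ and $c$. There is at most one two-loss team other than $c$, and its conquerors are $a$ and $b$.
\item \emph{Type 3.} The one-loss teams form a $3$-cycle and beat all other teams. They are the marked teams, and there are no two-loss teams.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:types}.
\end{proof}

\subsection{Example: Exact Non-Manipulability for Pairs}

\begin{theorem}\label{thm:AK}
There is a monotone, $2$-SNM-$0$ tournament rule under which every Condorcet winner is selected with probability at least $1/3$.
\end{theorem}

\begin{proof}
Let
\[
f_v(H)=\tfrac13\,\mathbf 1[v\text{ is a Condorcet winner of }H]+\tfrac13\,\mathbf 1[v\text{ is marked in }H].
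\]
If $H$ has a Condorcet winner, no other team can be marked, so $|f(H)|\le2/3$. If $H$ has type $s$, then $|f(H)|=s/3\le1$. Thus $f$ is a partial rule.

In a $(p,q)$-flip $H\to H'$, team $p$ cannot lose a mark, and it acquires one exactly when $q$ is a Condorcet winner of $H$. Hence
\[
g=\tfrac13\,\mathbf 1[p\text{ is a Condorcet winner of }H']+\tfrac13\,\mathbf 1[q\text{ is a Condorcet winner of }H].
\]
The reverse flip gives the same expression for $\ell$. By Lemma~\ref{lem:completion}, every flip has $g=\ell\ge0$ under $\bar f$. So $\bar f$ is monotone and $2$-SNM-$0$.

Let $v$ be a Condorcet winner of $T$. Every reserve $z\ne v$ gives $f^z_v(T)\ge1/3$. So does $z=v$, unless $T-v$ has type 3. In that case each of the three teams $z$ on the cycle leaves $v$ marked in $T-z$, and gives $f^z_v(T)=2/3$. In both cases the average over $z$ is at least $1/3$.
\end{proof}

This is within a factor two of optimal for $n\ge3$. If three teams form a cycle and beat everyone else, then some two of them jointly win with probability at most $2/3$, and these two can create a Condorcet winner.

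\section{Main Result: A Monotone Rule that is $k$-SNM-$8/9$ for All $k$}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a monotone, Condorcet-consistent tournament rule that is $k$-SNM-$8/9$ for all $k$.
\end{theorem}

The proof has four steps.
\begin{itemize}
\item Section~\ref{sec:game} defines a partial rule $w$ from a randomly perturbed game.
\item Section~\ref{sec:monotone} shows that $w$ is monotone.
\item Section~\ref{sec:domination} shows that every team and its conquerors together have weight at least $1/8$.
\item Section~\ref{sec:finish} shows that $(\frac89w)^*$ is the required rule.
\end{itemize}

\subsection{The Perturbed Game}\label{sec:game}

Fix a tournament $H$ on a set $N$ of teams, and add a symbol $0$, which stands for passing. For $a,b\in N\cup\{0\}$, let $A_{ab}=1$ if $a$ beats $b$, let $A_{ab}=-1$ if $b$ beats $a$, and let $A_{ab}=0$ if $a=b$ or if either index is $0$. For $t\in\mathbb R^N$, with the convention $t_0=0$, put
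\[
M(t)_{ab}=A_{ab}+t_a+t_b,\qquad V(t)=\max_x\min_y\;x^{\top}M(t)\,y,
\]
where $x$ and $y$ range over distributions on $N\cup\{0\}$.

\begin{observation}\label{obs:value}
The function $V$ is nondecreasing in each coordinate, and satisfies
\[
|V(t)-V(t')|\le2\|t-t'\|_\infty\qquad\text{and}\qquad V(-t)=-V(t).
\]
\end{observation}

\begin{proof}
The value of a game is nondecreasing in its entries, and changes by at most the largest change in an entry. The last identity follows from $M(-t)=-M(t)^\top$ and the minimax theorem.
\end{proof}

In the rest of this section, expectations are over a uniformly random $t\in[-1,1]^N$. We write $(s,t_{-i})$ for $t$ with its $i$th coordinate replaced by $s$. The \emph{weight} of team $i$ is
\begin{equation}\label{eq:weight}
w_i(H)=\tfrac12\,\E\big[V(1,t_{-i})\big].
\end{equation}

\begin{lemma}\label{lem:gradient}
We have $w_i(H)=\frac12\E[\partial_iV(t)]$. Consequently, $w$ is a partial rule.
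\end{lemma}

\begin{proof}
Since $V$ is Lipschitz, it is absolutely continuous on every line, and by Rademacher's theorem it is differentiable almost everywhere. Integrating over $t_i$, which has density $1/2$, gives
\[
\E[\partial_iV(t)]=\tfrac12\,\E\big[V(1,t_{-i})-V(-1,t_{-i})\big]=\E\big[V(1,t_{-i})\big].
\]
The second equality holds because $V$ is odd and $t_{-i}$ has the same distribution as $-t_{-i}$.

Wherever $V$ is differentiable, Observation~\ref{obs:value} gives $\partial_iV\ge0$. It also gives $\sum_i\partial_iV\le2$, as this sum is the derivative in the direction $(1,\dots,1)$. Hence $w_i(H)\ge0$ and $|w(H)|\le1$.
\end{proof}

\subsection{Monotonicity}\label{sec:monotone}

\begin{lemma}\label{lem:monotone}
The partial rule $w$ is monotone.
\end{lemma}

\begin{proof}
Consider a $(p,q)$-flip, and fix any $t$ with $t_p=1$. Both before and after the flip, every row $a$ satisfies
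\[
M(t)_{ap}=A_{ap}+t_a+1\ge t_a=M(t)_{a0}.
\]
The minimizing player therefore does at least as well with column $0$ as with column $p$, and deleting column $p$ changes the value of neither game. After this deletion, the only effect of the flip is to raise the entry in row $p$ and column $q$ by $2$. So $V(1,t_{-p})$ does not decrease, and by~\eqref{eq:weight} neither does $w_p$.
\end{proof}

\subsection{The Weight of a Team and its Conquerors}\label{sec:domination}

\begin{lemma}\label{lem:domination}
For every tournament $H$ and every team $j$, we have $w_j(H)+\sum_{i\in D_H(j)}w_i(H)\ge1/8$.
\end{lemma}

\begin{proof}
Define $h\in\mathbb R^N$ by $h_a=1$ for $a\in D_H(j)$, $h_j=1/2$, and $h_a=0$ otherwise, and put $h_0=0$. We bound the derivative of $V$ in the direction $h$ from below.

Fix $t\in[-1,1]^N$. Every row $a$ satisfies
\begin{equation}\label{eq:column}
M(t)_{aj}\le2h_a+t_j.
\end{equation}
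Indeed, $A_{aj}+t_a$ is at most $2$ if $a$ beats $j$, at most $1$ if $a=j$, and at most $0$ if $j$ beats $a$ or $a=0$.

Let $y$ be an optimal strategy of the minimizing player in $M(t)$, and let $0<\varepsilon\le2$. Let $y'$ play column $j$ with probability $\varepsilon/2$ and follow $y$ otherwise. Since $h\ge0$, we have $M(t-\varepsilon h)_{ab}\le M(t)_{ab}-\varepsilon h_a$. By~\eqref{eq:column}, every row $a$ then satisfies
\[
\big(M(t-\varepsilon h)\,y'\big)_a\le\Big(1-\frac\varepsilon2\Big)V(t)+\frac\varepsilon2(2h_a+t_j)-\varepsilon h_a=V(t)-\frac\varepsilon2\big(V(t)-t_j\big).
\]
This proves the first of the following inequalities. The second is the first applied at $-t$, using that $V$ is odd:
\[
V(t)-V(t-\varepsilon h)\ge\frac\varepsilon2\big(V(t)-t_j\big),\qquad
V(t+\varepsilon h)-V(t)\ge\frac\varepsilon2\big(t_j-V(t)\big).
\]
Letting $\varepsilon\to0$ gives $h\cdot\nabla V(t)\ge\frac12|V(t)-t_j|$ wherever $V$ is differentiable. By Lemma~\ref{lem:gradient},
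\begin{equation}\label{eq:half}
\tfrac12w_j(H)+\sum_{i\in D_H(j)}w_i(H)=\tfrac12\,\E[h\cdot\nabla V(t)]\ge\tfrac14\,\E|V(t)-t_j|.
\end{equation}

It remains to show that $V(t)$ can stay close to $t_j$ only if $j$ itself has large weight. Since $V$ is odd and nondecreasing,
\[
\E[\sgn(t_j)V(t)]=\E[V(t)\mid t_j>0]\le\E[V(1,t_{-j})]=2w_j(H).
\]
Therefore
\[
\E|V(t)-t_j|\ge\E\big[\sgn(t_j)\,(t_j-V(t))\big]\ge\tfrac12-2w_j(H).
\]
The right side of~\eqref{eq:half} is thus at least $\frac18-\frac12w_j(H)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:finish}

Let $f=\frac89w$ and $r=f^*$. The rule $r$ is Condorcet-consistent by definition, and monotone by Lemmas~\ref{lem:completion} and~\ref{lem:monotone}. Let $S$ be a set of teams of any size, and let $T,T'$ be $S$-adjacent. We show that $r_S(T')-r_S(T)\le8/9$.

\medskip\noindent\textbf{Case 1:} $T$ has a Condorcet winner $v$. If $v\in S$, then $r_S(T)=1$. If $v\notin S$, then $v$ is also a Condorcet winner of $T'$, and $r_S(T')=0$. Either way $S$ gains nothing.

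\medskip\noindent\textbf{Case 2:} $T$ has no Condorcet winner, but $T'$ has a Condorcet winner $v$. Every loss of $v$ was reversed, so $S\supseteq\{v\}\cup D_T(v)$. For each reserve $z\ne v$, Lemma~\ref{lem:domination} applied to $T-z$ gives $f^z_S(T)\ge\frac89\cdot\frac18=\frac19$. For $z=v$, we have $f^v_v(T)=1-\frac89|w(T-v)|\ge\frac19$. Hence $r_S(T)\ge1/9$.

\medskip\noindent\textbf{Case 3:} neither tournament has a Condorcet winner. Under $f^z$, the reserve $z$ always receives at least $1/9$. So $f^z_S(T)$ and $f^z_S(T')$ both lie in $[1/9,1]$ if $z\in S$, and both lie in $[0,8/9]$ if $z\notin S$. They differ by at most $8/9$, and so do their averages over $z$. \qed

\medskip
By Lemma~\ref{lem:gradient}, running the rule requires no integration. If $T$ has no Condorcet winner, draw a reserve $z$ and a perturbation $t$, and form the game on $T-z$. Select each $i\ne z$ with probability $\frac49\partial_iV(t)$, and select $z$ otherwise.

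\section{An Optimal Rule for Selfish Pairs}\label{sec:pairs}

\begin{theorem}\label{thm:pairs}
For every $n\ge7$, there is a monotone, Condorcet-consistent, $2$-NM$_1$ rule for tournaments on $n$ teams.
\end{theorem}

We combine this with two results of~\cite[Section~3]{PSX24}. They prove that no Condorcet-consistent rule is $2$-NM$_\lambda$ for $\lambda<1$. They also show, by solving linear programs, that monotone, Condorcet-consistent, $2$-NM$_1$ rules exist for up to $6$ teams. None of these properties relates different values of $n$, and a monotone $2$-NM$_1$ rule is $2$-NM$_\lambda$ for all $\lambda\ge1$. This gives their conjecture.

\begin{corollary}\label{cor:pairs}
A monotone, Condorcet-consistent, $2$-NM$_\lambda$ tournament rule exists if and only if $\lambda\ge1$.
\end{corollary}

The proof of Theorem~\ref{thm:pairs} has three parts.
\begin{itemize}
\item Section~\ref{sec:points} defines a partial rule $f$ by distributing at most $84$ points.
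\item Section~\ref{sec:balanced} shows that $f$, and hence $\bar f$, is balanced.
\item Section~\ref{sec:oneloss} shows that $\bar f_i+2\bar f_j\ge1$ when there is no Condorcet winner and $j$ is the only conqueror of $i$. This is the inequality needed to pass from $\bar f$ to $f^*$.
\end{itemize}

\subsection{The Point System}\label{sec:points}

We define the number of points $u_v(H)$ of each team $v$ in a tournament $H$. If $H$ has a Condorcet winner, that team receives $57$ points if it is marked and $42$ points if it is not. All other teams receive none.

If $H$ has no Condorcet winner, each team receives the sum of its points from two sources.
\begin{itemize}
\item \emph{Awards.} Every team $x$ with one or two losses issues the award in Table~\ref{tab:awards}.
\item \emph{Bonuses.} Team $v$ receives $4$ points if $H-v$ has a Condorcet winner that is unmarked in $H-v$.
\end{itemize}

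\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & $x$ has one loss & $x$ has two losses\\
\hline
$x$ is unmarked & $8$ to $x$, and $38$ to its conqueror & $4$ to each conqueror of $x$\\
\hline
$x$ is marked & $2$ to $x$, and $26$ to its conqueror & $1$ to each conqueror of $x$\\
\hline
\end{tabular}
\caption{The award issued by team $x$.}
\label{tab:awards}
\end{table}

Throughout this section $f=u/84$. The next lemma shows that $f$ is a partial rule, and records what a one-loss team and its conqueror receive.

\begin{lemma}\label{lem:points}
Let $H$ have no Condorcet winner. Then $|u(H)|\le84$, and $|u(H)|\le40$ if $H$ has type 0. If $D_H(i)=\{j\}$, then:
\begin{enumerate}
\item[(a)] $u_i(H)+\frac12u_j(H)$ is at most $57$ if $i$ is marked, and at most $42$ if $i$ is unmarked.
\item[(b)] $u_i(H)+2u_j(H)-84$ equals $0$ if $H$ has type 3, and is at least $8$ otherwise. It is at least $12$ if $H$ has type 2, or if $H$ has a two-loss team other than $j$.
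\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:points}, which evaluates $u$ on each type.
\end{proof}

\subsection{The Point System is Balanced}\label{sec:balanced}

\begin{lemma}\label{lem:balanced}
Under $u$, the gain and loss of every flip form a balanced pair.
\end{lemma}

\begin{proof}
Let $H\to H'$ be a $(p,q)$-flip.

\medskip\noindent\textbf{Case 1:} both tournaments have a Condorcet winner. If it is the same team, it is neither $p$ nor $q$, and $(g,\ell)=(0,0)$. Otherwise $q$ is the Condorcet winner of $H$ and $p$ is that of $H'$. Then $D_H(p)=\{q\}$ and $D_{H'}(q)=\{p\}$, so both winners are marked and $(g,\ell)=(57,57)$.

\medskip\noindent\textbf{Case 2:} exactly one has a Condorcet winner. Reversing the flip if necessary, assume it is $H'$. Then the winner is $p$, and $D_H(p)=\{q\}$. Team $q$ has at least two losses in $H'$, so $p$ is marked in $H'$ if and only if it is marked in $H$. Lemma~\ref{lem:points} gives
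\[
u_p(H)+\tfrac12u_q(H)\le u_p(H')\le84\le u_p(H)+2u_q(H).
\]
Since $\ell=u_q(H)$, this says that $\ell/2\le g\le2\ell$.

\medskip\noindent\textbf{Case 3:} neither has a Condorcet winner. The bonuses of $p$ and $q$ do not change, since $H-p=H'-p$ and $H-q=H'-q$. It remains to consider awards.

Team $p$ has at least two losses in $H$, team $q$ has at least two losses in $H'$, and all other teams keep their conquerors. So a team $x$ can acquire a mark only if $D_H(p)=\{q,x\}$, and a team $x'$ can lose a mark only if $D_{H'}(q)=\{p,x'\}$. Such teams lie outside $\{p,q\}$. The awards that can change therefore fall into two disjoint groups:
\begin{itemize}
\item the award of $p$, and that of the team that acquires a mark, if there is one;
\item the award of $q$, and that of the team that loses a mark, if there is one.
\end{itemize}
The second group is the first group of the reverse flip. Sums of balanced pairs are balanced, so it suffices to show that the first group contributes a balanced pair to $(g,\ell)$.

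Suppose that $p$ has at least three losses in $H$. Then no team acquires a mark, and the award of $p$ gives nothing to $p$ or $q$ in either tournament. The contribution is $(0,0)$.

Suppose instead that $D_H(p)=\{q,x\}$. The award of $p$ contributes $(8,4)$ if $p$ is unmarked, and $(2,1)$ if $p$ is marked. The award of $x$ gives nothing to $p$, because $x$ beats $p$. If $x$ acquires a mark, the amount that its award gives to $q$ falls by $12$ when $D_H(x)=\{q\}$, by $3$ when $q$ is one of exactly two conquerors of $x$, and by $0$ otherwise.

If $p$ is unmarked, the contribution is thus $(8,4)$, $(8,7)$ or $(8,16)$. If $p$ is marked, take $y$ with $D_H(y)=\{p\}$. Then $y\notin\{q,x\}$, since $q$ and $x$ beat $p$ in $H$. So $y$ beats $x$, and $D_H(x)\ne\{q\}$. The contribution is then $(2,1)$ or $(2,4)$. All five pairs are balanced.
\end{proof}

\subsection{One-Loss Teams under the Completion}\label{sec:oneloss}

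\begin{lemma}\label{lem:oneloss}
Let $T$ be a tournament on $n\ge7$ teams with no Condorcet winner, and suppose that $D_T(i)=\{j\}$. Then $\bar f_i(T)+2\bar f_j(T)\ge1$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of teams other than $i$ and $j$, so that $|Z|\ge5$. For $z\in Z$, put
\[
\sigma_z=u_i(T-z)+2u_j(T-z)-84.
\]
In $T-z$, team $j$ is still the only conqueror of $i$. If $T-z$ has a Condorcet winner, it is therefore the marked team $j$, and $\sigma_z=2\cdot57-84=30$. Together with Lemma~\ref{lem:points}(b), this gives:
\begin{enumerate}
\item[(i)] $\sigma_z\ge0$ always, and $\sigma_z\ge8$ unless $T-z$ has type 3;
\item[(ii)] $\sigma_z\ge12$ if $T-z$ has type 2, or has a two-loss team other than $j$;
\item[(iii)] $\sigma_z=30$ if $D_T(j)=\{z\}$.
\end{enumerate}

Let $H=T-i$. Team $i$ is the Condorcet winner of $T-j$, so $\beta:=u_i(T-j)$ is $42$ or $57$. The quantity $84\big(f^z_i(T)+2f^z_j(T)-1\big)$ equals $\sigma_z$ for $z\in Z$. It equals $2u_j(H)-|u(H)|$ for $z=i$, and $84-\beta$ for $z=j$. So we must show that
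\begin{equation}\label{eq:goal}
\sum_{z\in Z}\sigma_z+2u_j(H)\ \ge\ |u(H)|+\beta-84.
\end{equation}

\medskip\noindent\textbf{Case 1:} $H$ has a Condorcet winner $x$. The right side of~\eqref{eq:goal} is at most $57+57-84=30$. We have $x\ne j$, since $T$ has no Condorcet winner. Thus $D_T(x)=\{i\}$, and $x$ beats $j$.

If $D_T(j)=\{x\}$, then $\sigma_x=30$ by (iii). Otherwise let $y\ne x$ be another conqueror of $j$. For each $z\in Z\setminus\{x,y\}$, the one-loss teams of $T-z$ are exactly $i$ and $x$, and no team is undefeated. So $T-z$ has type 2, and $\sigma_z\ge12$ by (ii). There are at least three such $z$, and they contribute at least $36$.

\medskip\noindent\textbf{Case 2:} $H$ has no Condorcet winner, and $j$ is marked in $H$. The right side of~\eqref{eq:goal} is at most $57$. Take $v$ with $D_H(v)=\{j\}$. The award of $v$ gives $2u_j(H)\ge52$. For any $z\in Z\setminus\{v\}$, team $v$ has exactly two losses in $T-z$, so $\sigma_z\ge12$. The left side is at least $64$.

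\medskip\noindent\textbf{Case 3:} $H$ has no Condorcet winner, and $j$ is unmarked in $H$. Then every $v\in Z$ has a conqueror in $Z$. So $i$ is unmarked in $T-j$, and $\beta=42$. The right side of~\eqref{eq:goal} is at most $42$, and it is negative if $H$ has type 0. We may therefore take teams $v,v'$ with $D_H(v)=\{v'\}$. Here $v'\in Z$, because $j$ is unmarked.

If $v=j$, then $\sigma_{v'}=30$ by (iii), and the award of $j$ gives $2u_j(H)\ge16$. The left side is at least $46$.

If $v\ne j$, then $D_T(v)=\{i,v'\}$, and $v$ beats $j$. By (ii), each of the at least three teams $z\in Z\setminus\{v,v'\}$ has $\sigma_z\ge12$. We claim that $T-v$ and $T-v'$ cannot both have type 3. Given the claim, (i) supplies a further $8$, and the left side is at least $44$.

To prove the claim, suppose that both have type 3. In each of them the cycle contains $i$ and its conqueror $j$, so $j$ has exactly one loss in each. Since $v$ beats $j$, this forces $D_T(j)=\{v,v'\}$. The cycle of $T-v$ is then $\{i,j,v'\}$, so $D_T(v')\subseteq\{i,v\}$. But $v'$ beats $v$. Hence $v'$ is a Condorcet winner of $H$, a contradiction.
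\end{proof}

\subsection{Proof of Theorem~\ref{thm:pairs}}

Let $r=f^*$, which is Condorcet-consistent. By Observation~\ref{obs:balanced}, it suffices to show that every $(p,q)$-flip $T\to T'$ on $n\ge7$ teams has balanced gain and loss under $r$.

If neither tournament has a Condorcet winner, this follows from Lemmas~\ref{lem:completion} and~\ref{lem:balanced}. If both do, then $(g,\ell)$ is $(0,0)$ or $(1,1)$. Otherwise we may assume that only $T'$ has a Condorcet winner. That winner is $p$, and $D_T(p)=\{q\}$, so
\[
g=1-\bar f_p(T),\qquad \ell=\bar f_q(T).
\]
We have $0\le\ell\le g$ because $\bar f(T)$ is a distribution, and $g\le2\ell$ by Lemma~\ref{lem:oneloss}. \qed

\section{Conclusion and Future Work}\label{sec:conclusion}

Monotonicity and Condorcet-consistency are compatible with a bound on collusion that depends on neither the number of teams nor the size of the coalition. They are also compatible with complete protection against pairs whose members value their own chances twice as much as their partner's, and the factor two cannot be lowered.

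Several questions remain. The most immediate is whether monotonicity has any cost for large coalitions: our bound is $8/9$, while $2/3$ is attainable without it. Theorems~\ref{thm:main} and~\ref{thm:pairs} use different rules, and we do not know whether one monotone, Condorcet-consistent rule can be both $2$-NM$_1$ and $k$-SNM-$\alpha$ for all $k$ and a fixed $\alpha<1$. Both rules can select a team outside the top cycle, so it is natural to ask for the same guarantees under stronger fairness requirements. Finally, the best constant in Theorem~\ref{thm:AK} lies between $1/3$ and $2/3$.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:types}}\label{app:types}

Let $H$ have $s$ one-loss teams and $s'$ two-loss teams. Every match within a set of teams is a loss for one of them, so
\[
\binom s2\le s\qquad\text{and}\qquad\binom{s+s'}2\le s+2s'.
\]
The first inequality gives $s\le3$. The second gives $s'\le5$ when $s=0$, and $s'\le3$ when $s=1$. In every type, the marked teams are by definition the conquerors of the one-loss teams.

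Suppose that $s=2$, and name the one-loss teams so that $b$ beats $a$. The conqueror $c$ of $b$ differs from $a$, so it loses to $a$. It is not a one-loss team, so it has another conqueror. Every remaining team loses to both $a$ and $b$. At most one of these has no further loss, since any two of them play each other.

If $s=3$, the three matches among the one-loss teams account for all their losses. These teams therefore form a cycle, and every other team loses to all three. \qed

\subsection{Proof of Lemma~\ref{lem:points}}\label{app:points}

Since $H$ has no Condorcet winner, a team $y$ is a Condorcet winner of $H-v$ exactly when $D_H(y)=\{v\}$. In that case $v$ receives the bonus exactly when $y$ is unmarked in $H$ and no team has conqueror set $\{y,v\}$. Also, two distinct teams never have the same conqueror set, as one beats the other. We go through the types of Lemma~\ref{lem:types}.

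\medskip\noindent\textbf{Type 0.} There are no bonuses, and at most five awards of $8$ points each. So $|u(H)|\le40$.

\medskip\noindent\textbf{Type 1.} The one-loss team $i$ is unmarked, and its award totals $46$ points. There is at most one bonus, and there are at most three other awards. So $|u(H)|\le46+4+24=74$.

Let $e\le3$ be the number of two-loss teams other than $j$. They are all unmarked and all lose to $i$, so $u_i=8+4e$. Team $j$ receives $38$ points from $i$. It receives $4$ more from the team with conqueror set $\{i,j\}$ if there is one, and from the bonus if there is not. So $u_j=42$. Hence
\[
u_i+\tfrac12u_j=29+4e\le41,\qquad u_i+2u_j-84=8+4e.
\]

\medskip\noindent\textbf{Type 2.} Let $a,b,c$ be as in Lemma~\ref{lem:types}. Let $\mu\in\{0,1\}$ indicate whether some team has conqueror set $\{a,b\}$, and let $\kappa\in\{0,1\}$ indicate whether $c$ has exactly two losses. Only $b$ can receive a bonus, and it does so exactly when $\mu=0$. Thus
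\[
u_a=8+4\mu+\kappa,\qquad u_b=38+2+4\mu+4(1-\mu)=44,\qquad u_c=26.
\]
The only other point goes to the second conqueror of $c$ when $\kappa=1$. So $|u(H)|=78+4\mu+2\kappa\le84$.

For $(i,j)=(a,b)$, team $i$ is unmarked, $u_i+\frac12u_j\le35$, and $u_i+2u_j-84\ge12$. For $(i,j)=(b,c)$, team $i$ is marked, $u_i+\frac12u_j=57$, and $u_i+2u_j-84=12$.

\medskip\noindent\textbf{Type 3.} There are no bonuses and no two-loss teams. Each team on the cycle receives $2+26=28$ points. So $|u(H)|=84$, $u_i+\frac12u_j=42$, and $u_i+2u_j-84=0$. \qed

\end{document}
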